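\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\cond}{cond}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\ind}{ind}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Fbar}{\overline{\mathbb{F}}_\ell}

\title[Inertial multiplicity bounds by counting up to twist]{Inertial multiplicity bounds for projective representations by counting newforms up to twist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

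\begin{abstract}
We give a short proof of Alberts's inertial multiplicity bound for odd irreducible representations $G_\Q\to\PGL_2(\F_q)$. Keeping only the Fourier coefficients $a_n$ with $n\equiv1\pmod N$ counts newforms up to twist, and this makes the case analysis of inertia groups unnecessary. The resulting bound is also stronger: only $O_q(R^2)$ such representations are unramified outside $R$.
\end{abstract}

\maketitle

\section{Introduction}

We give a simpler proof of a theorem of Alberts \cite{alberts} on the number of two dimensional projective Galois representations with given tame inertia. Write $G_\Q$ for the absolute Galois group of $\Q$ and $I_p$ for an inertia group at $p$. For a surjection $\bar\rho$ from $G_\Q$ onto a finite group $G$ and a cyclic subgroup $C\le G$, let $\inv_{G,C}(\bar\rho)$ be the product of those primes $p\nmid|G|$ at which $\bar\rho(I_p)$ is a conjugate of $C$.

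\begin{theorem}[{Alberts \cite[Theorem 1.1]{alberts}}]\label{thm:alberts}
Let $q$ be a power of a prime $\ell$ and let $G\le\PGL_2(\F_q)$ be irreducible. Let $C$ run over the nontrivial cyclic subgroups of $G$ up to conjugacy. Put $e(G,C)=2$ if $C$ has two fixed points on $\PP^1(\Fbar)$ and some element of $G$ interchanges them, and $e(G,C)=1$ otherwise. For any tuple $(N_C)$, the number of odd $\bar\rho:G_\Q\to\PGL_2(\F_q)$ with image $G$ and $\inv_{G,C}(\bar\rho)=N_C$ for all $C$ is
\[
\ll_q\prod_C N_C^{2e(G,C)}.
\]
\end{theorem}

We prove the following statement, which mentions neither $G$ nor the inertia groups.

\begin{theorem}\label{thm:main}
For every prime power $q$ and every integer $R\ge1$, the number of odd irreducible $\bar\rho:G_\Q\to\PGL_2(\F_q)$ unramified at all primes not dividing $R$ is $\ll_q R^2$.
\end{theorem}

Theorem \ref{thm:alberts} follows on taking $R=|G|\prod_CN_C$. Indeed, inertia at a prime $p\nmid|G|$ is tame and so has cyclic image. Hence every representation counted in Theorem \ref{thm:alberts} is unramified outside $R$, and $R^2\ll_q\prod_CN_C^2\le\prod_CN_C^{2e(G,C)}$.

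As in \cite{alberts}, we lift $\bar\rho$ by Tate's theorem and apply Serre's modularity conjecture. The difference lies in what is counted. Alberts counts all newforms of the relevant level, at a cost of the square of that level. He must therefore lower the conductor exponent to $1$ whenever $e(G,C)=1$. This is the bulk of his proof: it separates semisimple from unipotent inertia, describes the normalizers, and checks explicit matrices against the tame relation. We accept the trivial exponent $2$ at every tame prime, and count newforms only up to twist. A form of level $N^2$ whose character is defined modulo $N$ is determined by about $N^3$ Fourier coefficients. Only about $N^2$ of these have index $n\equiv1\pmod N$, and that residue class is enough to recover $\bar\rho$. No dimension formula or multiplicity one theorem is needed.

Now let $G\le\PGL_2(\F_q)$ be irreducible, with a faithful transitive action on $n$ points. Put $\ind_n(g)=n-\#\{\text{orbits of }g\}$ and $a(G)=\min_{g\ne1}\ind_n(g)$. Let $\mathcal F^{\rm odd}(G;X)$ be the set of odd surjections $G_\Q\to G$ whose associated degree $n$ field has absolute discriminant at most $X$. For even $q$, every surjection is odd.

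\begin{corollary}\label{cor:disc}
We have $\#\mathcal F^{\rm odd}(G;X)\ll_q X^{3/a(G)}$.
\end{corollary}

The bound in \cite[Corollary 1.2]{alberts} is $X^{\beta(G)+\epsilon}$ with $3/a(G)\le\beta(G)\le5/a(G)$, while Malle \cite{malle} predicts $X^{1/a(G)+\epsilon}$. For $\PGL_2(\F_q)$ acting on $\PP^1(\F_q)$ with $q$ odd, the exponent drops from $10/(q-1)+\epsilon$ to $6/(q-1)$.

Modular forms were used earlier to count quartic fields by Duke \cite{duke}, and to count mod $\ell$ representations by Centeleghe \cite{centeleghe}. The adjustment of a lift by Dirichlet characters is Tate's (see \cite[\S6]{serre77}), and our treatment of the primes dividing $|\PGL_2(\F_q)|$ follows \cite{alberts}. Sieving a Fourier expansion by averaging translates is the classical device behind twisting (compare \cite[Proposition 3.64]{shimura}), and the bound on the order of vanishing used below is the familiar one of Hecke and Sturm. Our contribution is to combine these last two so as to bypass the local analysis.

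\section{Proofs of the results}

Fix a power $q$ of the prime $\ell$, and put $m=|\PGL_2(\F_q)|=q^3-q$. Note that $2$ and $\ell$ divide $m$. All representations are continuous, and linear ones are over the discrete field $\Fbar$, so they have finite image. A projective representation is \emph{irreducible} if it fixes no point of $\PP^1(\Fbar)$, in which case its lifts are irreducible. It is \emph{odd} if its lifts have determinant $-1$ at complex conjugation. Any two lifts differ by a character, so this does not depend on the lift.

\subsection{Conductors and modularity}

Let $D_p\supset I_p\supset P_p$ be the decomposition, inertia and wild inertia groups at $p$. We write $\cond(\rho)$ for the prime-to-$\ell$ Artin conductor. Its exponent at $p\ne\ell$ depends only on $\rho|_{I_p}$. The exponent is $0$ if $\rho$ is unramified at $p$, and at most $\dim\rho$ if $\rho$ is tame at $p$.

Fix a reduction map $\overline\Z\to\Fbar$. We use the same two theorems as \cite{alberts}.

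\smallskip
\noindent\emph{Tate's theorem} \cite[\S\S6.1, 6.5]{serre77}. We have $H^2(G_\Q,\Q/\Z)=0$. Since $\Fbar^\times$ is a direct summand of $\Q/\Z$, every representation $G_\Q\to\PGL_2(\Fbar)$ lifts to $\GL_2(\Fbar)$.

\smallskip
\noindent\emph{Serre's modularity conjecture} \cite{serre87}, proved in \cite[Theorems 1.2 and 9.1]{kw1}, \cite{kw2} and \cite{kisin}. If $\rho:G_\Q\to\GL_2(\Fbar)$ is odd and irreducible, then there is a normalized newform $f=\sum a_ne^{2\pi inz}$ of level $\cond(\rho)$, weight $2\le k\le\ell^2$ and some character $\varepsilon$, such that for all primes $p\nmid\ell\cond(\rho)$,
\begin{equation}\label{eq:charpoly}
\det\bigl(T-\rho(\Frob_p)\bigr)=T^2-a_pT+\varepsilon(p)p^{k-1}\quad\text{in }\Fbar[T].
\end{equation}

\subsection{Choosing a lift}

\begin{lemma}\label{lem:lift}
There is an integer $M$, prime to $\ell$ and depending only on $q$, with the following property. For $R\ge1$ put $N=M\prod_{p\mid R,\ p\nmid m}p$. Then every $\bar\rho:G_\Q\to\PGL_2(\F_q)$ unramified outside $R$ has a lift $\rho$ with
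\[
\cond(\rho)\mid N^2\qquad\text{and}\qquad\cond(\det\rho)\mid N.
\]
\end{lemma}

\begin{proof}
Take any lift $\rho_0$. Characters of odd order are squares, so after a twist $\det\rho_0$ has $2$-power order. Then $\rho_0$ is tame at every $p\nmid m$. Indeed, $\bar\rho(P_p)=1$, so an element of $\rho_0(P_p)$ is a scalar $z$ of $p$-power order. Its determinant $z^2$ has $2$-power order and $p$ is odd, so $z=1$.

Now choose a lift $\rho_p$ of each $\bar\rho|_{D_p}$. For $p\nmid mR$ take an unramified one, by lifting the image of Frobenius. For $p\mid R$ with $p\nmid m$ take the tame lift $\rho_0|_{D_p}$. For $p\mid m$ there are only finitely many homomorphisms $D_p\to\PGL_2(\F_q)$, so $\rho_p$ can be taken from a finite list depending only on $q$. Let $M$ be the least common multiple of the conductors of the listed representations at primes $p\ne\ell$ and of their determinants.

We have $\rho_p=\rho_0|_{D_p}\otimes\chi_p$ for characters $\chi_p$ of $D_p$, almost all unramified. By the local Kronecker--Weber theorem, $\chi_p$ agrees on $I_p$ with a Dirichlet character of $p$-power conductor. Twisting $\rho_0$ by the product of these Dirichlet characters gives a lift $\rho$ with $\rho|_{I_p}=\rho_p|_{I_p}$ for all $p$. The divisibilities follow.
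\end{proof}

\subsection{The multiplicity bound}

\begin{lemma}\label{lem:count}
Fix $k\ge2$ and $N\ge1$. Let $f=\sum a_ne^{2\pi inz}$ run over the normalized newforms of weight $k$ and level dividing $N^2$ whose character $\varepsilon$ has conductor dividing $N$. Then the sequence $(a_p)$, indexed by the primes $p\equiv1\pmod N$, takes at most $1+kN^2/12$ values.
\end{lemma}

\begin{proof}
If $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma(N)$, then $\left(\begin{smallmatrix}a&b/N\\cN&d\end{smallmatrix}\right)\in\Gamma_0(N^2)$ and $\varepsilon(d)=1$. Hence $f(z/N)\in S_k(\Gamma(N))$. As $\Gamma(N)$ is normal in $\SL_2(\Z)$, this space is stable under $z\mapsto z+1$, so it contains
\[
f^\flat(z)=\frac1N\sum_{j=0}^{N-1}e^{-2\pi ij/N}f\Bigl(\frac{z+j}N\Bigr)=\sum_{n\equiv1\ (N)}a_ne^{2\pi inz/N}.
\]
Let $W$ be the span of the forms $f^\flat$. By the valence formula, a nonzero form in $S_k(\Gamma(N))$ has a nonzero coefficient of $e^{2\pi inz/N}$ for some $n\le\frac k{12}[\SL_2(\Z):\Gamma(N)]\le kN^3/12$. Only indices $n\equiv1\pmod N$ occur in $W$, so $\dim W\le1+kN^2/12$.

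For a prime $p\equiv1\pmod N$ we have $\varepsilon(p)=1$, and the Hecke relation reads
\[
a_{pn}+p^{k-1}a_{n/p}=a_pa_n,
\]
where $a_{n/p}=0$ if $p\nmid n$. If $n\equiv1\pmod N$, then so are $pn$ and (when integral) $n/p$. Thus the coefficient sequence of $f^\flat$, which is nonzero since $a_1=1$, is an eigenvector of the operator $(b_n)\mapsto(b_{pn}+p^{k-1}b_{n/p})$ with eigenvalue $a_p$. Simultaneous eigenvectors with distinct systems of eigenvalues are linearly independent, so at most $\dim W$ systems occur.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $N\le MR$ as in Lemma \ref{lem:lift}. For each $\bar\rho$ to be counted, choose a lift $\rho$ as in that lemma and a newform $f$ satisfying \eqref{eq:charpoly}. The level of $f$ divides $N^2$. By \eqref{eq:charpoly}, the reduction of $\varepsilon$ differs from $\det\rho$ by a character ramified only at $\ell$. Its conductor is therefore $\cond(\det\rho)$, so it is trivial on the kernel of $(\Z/N^2\Z)^\times\to(\Z/N\Z)^\times$. This kernel has order $N$, which is prime to $\ell$, so $\varepsilon$ itself is trivial on it. Lemma \ref{lem:count} now shows that the pair $\bigl(k,(a_p)_{p\equiv1\,(N)}\bigr)$ takes $O(\ell^4N^2)=O_q(R^2)$ values.

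It remains to see that each pair arises from $O_q(1)$ representations $\bar\rho$. Let $H=G_{\Q(\mu_N)}$. By \eqref{eq:charpoly} and the theorems of Chebotarev and Brauer--Nesbitt, the pair determines the composition factors of $\rho|_H$, and hence those of
\[
\Ind_H^{G_\Q}(\rho|_H)\cong\rho\otimes\Fbar[G_\Q/H].
\]
Since $G_\Q/H$ is abelian and $\rho$ is irreducible, every one of the latter is a twist of $\rho$ by a character. So the pair determines $\rho$ up to twist, and in particular it determines $\ker\bar\rho$. At most $m!$ homomorphisms $G_\Q\to\PGL_2(\F_q)$ have a given kernel.
\end{proof}

\begin{remark}
Although we do not need it, the finer conductor bound of \cite{alberts} can also be obtained without matrices. Suppose that $\bar\rho$ has image $G$, that $p\nmid m$, and that $C=\bar\rho(I_p)\ne1$ has $e(G,C)=1$. The group $\bar\rho(D_p)$ normalizes $C$, so it permutes the one or two fixed points of $C$, and it cannot interchange them. Hence $\rho_0(D_p)$ acts on some line, through a tame character $\theta$. The local lift $\rho_0|_{D_p}\otimes\theta^{-1}$ is tame and has a nonzero fixed vector, so its conductor exponent is at most $1$.
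\end{remark}

\subsection{The discriminant bound}

\begin{proof}[Proof of Corollary \ref{cor:disc}]
Let $\bar\rho\in\mathcal F^{\rm odd}(G;X)$, and let $r$ be the product of the primes $p\nmid|G|$ at which it ramifies. Each such prime divides the discriminant to the power $\ind_n(g)\ge a(G)$, where $g$ generates $\bar\rho(I_p)$. Hence $r\le X^{1/a(G)}$. Theorem \ref{thm:main} with $R=|G|r$ gives
\[
\#\mathcal F^{\rm odd}(G;X)\ll_q\sum_{r\le X^{1/a(G)}}r^2\le X^{3/a(G)}.\qedhere
\]
\end{proof}

\end{document}
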